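# A short proof of UCQ rewritability for the temporal description logic TQL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artale, Kontchakov, Wolter and Zakharyaschev proved that every conjunctive query over a TQL ontology can be effectively rewritten into a union of conjunctive queries. Their proof analyses the canonical model in detail. We give a short, self-contained proof that avoids this analysis. Temporal data about a bounded number of individuals is a word over a finite alphabet, so Higman's lemma bounds the number of chase rounds needed to answer a query on such data. A gluing argument then removes the restriction on the number of individuals.

## 1. Introduction

### The theorem

Let $A$ range over concept names and $P$ over role names. The syntax of TQL [1] is

$$
\begin{aligned}
R&::=\bot\mid P\mid P^-, & S&::=R\mid S\sqcap S\mid\Diamond_P S\mid\Diamond_F S,\\
B&::=\bot\mid A\mid\exists R, & C&::=B\mid C\sqcap C\mid\Diamond_P C\mid\Diamond_F C.
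\end{aligned}
$$

A *TBox* $\mathcal T$ is a finite set of inclusions $C\sqsubseteq B$ and $S\sqsubseteq R$. An *ABox* $\mathcal A$ is a finite set of assertions $A(a,n)$ and $P(a,b,n)$ with $n\in\mathbb Z$. Its individual names and integers form the sets $\mathrm{ind}(\mathcal A)$ and $\mathrm{tem}(\mathcal A)$.

Interpretations have time line $(\mathbb Z,<)$ and a constant domain. Individual names are rigid and denote distinct elements. The operators $\Diamond_P$ and $\Diamond_F$ mean "at some strictly earlier time" and "at some strictly later time". Inclusions must hold at all times.

A *conjunctive query* (CQ) is an existentially quantified conjunction of atoms $A(\xi,\tau)$, $P(\xi,\zeta,\tau)$, $\tau<\sigma$ and $\tau=\sigma$, whose terms are variables or constants. A *UCQ* is a finite disjunction of CQs. The finite structure $[\mathcal A]$ consists of $\mathcal A$ and the ordered interval of integers from $\min\mathrm{tem}(\mathcal A)$ to $\max\mathrm{tem}(\mathcal A)$.

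**Theorem** ([1, Theorem 2]). *Given a TQL TBox $\mathcal T$ and a CQ $q(\bar x,\bar s)$, one can construct a UCQ $q'(\bar x,\bar s)$ with the following property. For every consistent $(\mathcal T,\mathcal A)$ such that $\mathcal A$ contains all temporal constants of $q$, and for all $\bar a\subseteq\mathrm{ind}(\mathcal A)$ and $\bar n\subseteq\mathrm{tem}(\mathcal A)$,*

$$(\mathcal T,\mathcal A)\models q(\bar a,\bar n)\iff[\mathcal A]\models q'(\bar a,\bar n).$$

As in [1, Section 5], the rewriting may contain equalities between individual terms. Individual constants of $q$ that do not occur in $\mathcal A$ are regarded as isolated elements of $[\mathcal A]$.

### Previous work

The only earlier proof of the full theorem that I know of is the original one. In the numbering of the extended version of [1], it uses:

- two successive normal forms for TBoxes;
- a count of "cross overs" that bounds the alternation between past and future rules (Lemma 7);
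- three monotonicity and stabilisation lemmas (Lemmas 11, 12 and 19);
- a five-case argument that shortens paths of anonymous individuals (Lemma 20);
- a compression of query matches in depth and time (Theorem 14);
- a tree-witness rewriting with temporal distance constraints (Theorem 16).

Later work [2, Theorem B], which builds on the automata-theoretic results of [3], proves FO($<$)-rewritability for richer ontologies. It concerns positive temporal instance queries rather than arbitrary CQs, and its rewritings need not be UCQs.

### What is new

The contribution is the proof, which needs none of the six ingredients above. They are replaced by Lemmas 4 and 5 below. These show that the number of chase rounds needed to answer a query is bounded independently of the data. Lemmas 1–3 are routine facts about the chase and positive formulas.

The main obstacle identified in [1] is that anonymous individuals interact through the temporal order. We avoid it by applying a well-quasi-ordering to the *inputs* of the chase, so we never need to know which facts hold of an anonymous individual. The only combinatorial tool is Higman's lemma for finite alphabets, whose one-paragraph proof is included.

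The theorem is proved in full, including the algorithm. It asserts no bound on the size of $q'$, and we prove none. The quantitative by-products of [1], such as the polynomial witness property, are not reproved.

Several ideas are borrowed:

- Deriving rewritability from bounded derivation depth is standard [4]. So are rewriting until nothing new appears [8] and testing containment on canonical instances [5].
- Well-quasi-orders were applied to monadic queries over ordered data by van der Meyden [9]. Grohe and Schwandtner [6] proved the related result that datalog is bounded on pure linear orders.
- Lemma 5 uses the familiar locality of DL-Lite, which is also exploited in [1, 2]. For locality of general existential rules, see [11].

## 2. Preliminaries

Fix $\mathcal T$ and $q$. Our finite vocabulary consists of:

- the concept and role names of $\mathcal T$ and $q$;
- the two symbols $\bot$, treated as an ordinary concept name and an ordinary role name;
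- a fresh concept name $E_R$ for every role name or inverse role name $R$.

The atom $P^-(x,y,t)$ stands for $P(y,x,t)$.

An *instance* $D$ is a set of individuals together with a set of *facts* $A(u,n)$ and $P(u,v,n)$ about them, where $n\in\mathbb Z$. Either set may be empty or infinite. We view $D$ as a two-sorted structure whose temporal sort is the whole of $(\mathbb Z,<)$. Inclusions and unions of instances refer to both individuals and facts. We write $D|X$ for the restriction of $D$ to a set $X$ of individuals. A *pointed instance* $(D,\bar c)$ also carries a tuple $\bar c$ of individuals of $D$ and integers.

A *positive formula* is built from constant-free atoms (including $<$ and equality in either sort), *true* and *false* by $\wedge$, $\vee$ and $\exists$. Bound variables are always renamed apart. A positive formula is equivalent to a disjunction of existentially quantified conjunctions of atoms, each using only variables of the formula. A *match* is an assignment that satisfies one of these conjunctions.

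A *morphism* $D\to D'$ consists of a map on individuals and a **strictly increasing** map $\mathbb Z\to\mathbb Z$ that together send facts to facts. We write $(D,\bar c)\to(D',\bar c')$ if some morphism sends $\bar c$ to $\bar c'$. We use two evident facts throughout.

- Morphisms, and in particular inclusions, preserve positive formulas.
- A strictly increasing map from a finite interval of $\mathbb Z$ into $\mathbb Z$ extends to a strictly increasing map $\mathbb Z\to\mathbb Z$: continue it with slope 1 at both ends.

### The chase

Translate concepts and roles into positive formulas $C(x,t)$ and $S(x,y,t)$ in the usual way, except that $\exists R$ becomes the atom $E_R(x,t)$. For example, $\Diamond_P\exists R$ becomes $\exists t'\,(t'<t\wedge E_R(x,t'))$. Let $\Sigma$ consist of the rules

$$
\begin{aligned}
&(1)\quad C(x,t)\to B(x,t) &&\text{for } C\sqsubseteq B\in\mathcal T,\\
&(2)\quad S(x,y,t)\to R(x,y,t) &&\text{for } S\sqsubseteq R\in\mathcal T,\\
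&(3)\quad R(x,y,t)\to E_R(x,t) &&\text{for all } R,\\
&(4)\quad E_R(x,t)\to\exists y\,R(x,y,t) &&\text{for all } R.
\end{aligned}
$$

No rule body quantifies over individuals. The body of a rule (2) or (3) depends only on the role facts between $x$ and $y$, in either direction, and it is false if there are none.

Write $D\Vdash\varphi(\bar c)$ if $\varphi(\bar c)$ holds in every instance that contains $D$ and satisfies $\Sigma$.

One *round* of the chase turns $D$ into an instance $\Gamma D\supseteq D$, as follows.

- Whenever the body of a rule (1)–(3) holds in $D$, add the corresponding head.
- For every fact $E_R(u,n)$ of $D$, add a fresh individual $w_R(u,n)$ and the fact $R(u,w_R(u,n),n)$.

Each round uses its own fresh individuals. Put $\Gamma^\infty D=\bigcup_i\Gamma^iD$.

**Lemma 1.** *The instance $\Gamma^\infty D$ satisfies $\Sigma$. If $M\supseteq D$ satisfies $\Sigma$, then some morphism $\Gamma^\infty D\to M$ fixes all integers and all individuals of $D$. Consequently, for positive $\varphi$ and every pointed instance $(D,\bar c)$,*

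$$D\Vdash\varphi(\bar c)\iff\Gamma^\infty D\models\varphi(\bar c)\iff\Gamma^iD\models\varphi(\bar c)\text{ for some }i.$$

*Proof.* A match uses finitely many facts and individuals, so a positive formula true in $\Gamma^\infty D$ is true in some $\Gamma^iD$. If this formula is a rule body, the head holds one round later. Thus $\Gamma^\infty D$ satisfies $\Sigma$.

Build the morphism round by round. Send each new $w_R(u,n)$ to a witness that rule (4) provides in $M$ for the image of $u$ at time $n$. The other new facts are preserved because $M$ satisfies (1)–(3). The equivalences follow. ∎

**Lemma 2.** *From a positive formula $\varphi(\bar z)$ and $i\ge0$ one can compute a positive formula $\varphi_i(\bar z)$ such that, for every pointed instance $(D,\bar c)$,*

$$D\models\varphi_i(\bar c)\iff\Gamma^iD\models\varphi(\bar c).$$

*Proof.* It suffices to treat $i=1$ and iterate. An individual of $\Gamma D$ is either old or of the form $w_R(u,n)$. Accordingly, working from the inside out, replace each individual quantification $\exists y\,\psi$ of $\varphi$ by

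$$\exists y\,\psi\ \vee\ \bigvee_R\exists x\,\exists t\,\bigl(E_R(x,t)\wedge\psi[y:=w_R(x,t)]\bigr).$$

Here $x$ and $t$ are fresh, $w_R(x,t)$ is a formal term, and individual variables now range over $D$. Leave the new guards $E_R(x,t)$ as they are, and rewrite the other atoms according to the definition of $\Gamma$:

- A concept or role atom $\alpha$ without formal terms becomes the disjunction of $\alpha$ and the bodies of all rules (1)–(3) instantiated to have head $\alpha$.
- Equalities and order atoms without formal terms are unchanged.
- The atoms $R(x',w_R(x,t),t')$ and $w_R(x,t)=w_R(x',t')$, where $x'$ is a variable, become $x=x'\wedge t=t'$.
- Every other atom containing a formal term becomes *false*. ∎

Since the chase only adds to an instance, $\varphi_i$ implies $\varphi_{i+1}$.

### Small witnesses

Fix symbols $u_1,u_2,\dots$. Call a pointed instance $(G,\bar e)$ *$m$-small* if its individuals are among $u_1,\dots,u_m$ and every integer in its facts or in $\bar e$ lies in $[1,m]$. For a given $m$ and given sorts of the entries of $\bar e$, there are finitely many such pointed instances.

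One can decide whether an $m$-small pointed instance satisfies a positive formula with $\ell$ variables. Indeed, the integers of a match that lie outside $[1,m]$ can be moved, preserving their order, to within distance $\ell$ of that interval.

**Lemma 3.** *Let $\varphi(\bar z)$ be positive, with $m$ variables in total.*

1. *$D\models\varphi(\bar c)$ iff $(G,\bar e)\to(D,\bar c)$ for some $m$-small $(G,\bar e)$ with $G\models\varphi(\bar e)$. One can choose $G$ with no more individuals than $D$.*
2. *It is decidable whether $\varphi(\bar z)$ implies a given positive $\psi(\bar z)$ on all instances.*

*Proof.* (1) The "if" direction is preservation under morphisms. Conversely, take a match and keep only the individuals and facts it uses, including the individuals in $\bar c$. Let $n_1<\dots<n_r$ be the integers it uses, including those in $\bar c$. Rename the individuals as $u_1,u_2,\dots$ and each $n_j$ as $j$. The resulting $(G,\bar e)$ is $m$-small and still has a match. Undoing the renaming gives a morphism, because $j\mapsto n_j$ is strictly increasing on the interval $[1,r]$.

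(2) By (1) and preservation of $\psi$, it suffices to check the implication on the $m$-small pointed instances. ∎

## 3. Boundedly many rounds suffice

For words $v$ and $w$, write $v\preceq w$ if $v$ is obtained from $w$ by deleting zero or more letters.

**Higman's lemma** [7]. *In every infinite sequence $w_1,w_2,\dots$ of words over a finite alphabet, $w_i\preceq w_j$ for some $i<j$.*

*Proof* (Nash-Williams [10]). Call a counterexample *bad*, and suppose one exists. Choose a bad sequence by successively taking each $w_j$ as short as possible such that $w_1,\dots,w_j$ begins a bad sequence. No $w_j$ is empty, so infinitely many start with the same letter $a$, say $w_{j_r}=av_r$ for $j_1<j_2<\cdots$. The sequence $w_1,\dots,w_{j_1-1},v_1,v_2,\dots$ is also bad: $w_i\preceq v_r$ would give $w_i\preceq w_{j_r}$, and $v_r\preceq v_s$ would give $w_{j_r}\preceq w_{j_s}$. This contradicts the choice of $w_{j_1}$. ∎

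**Lemma 4 (few individuals).** *For every positive $\varphi$ and every $k$ there is a number $N=N(\varphi,k)$ such that $D\Vdash\varphi(\bar c)$ implies $D\models\varphi_N(\bar c)$ whenever $D$ has at most $k$ individuals.*

*Proof.* Define the *rank* of $(D,\bar c)$ as the least $i$ with $D\models\varphi_i(\bar c)$, or $\infty$ if there is none. By Lemmas 1 and 2, the rank is finite iff $D\Vdash\varphi(\bar c)$. Since every $\varphi_i$ is positive,

$$(D,\bar c)\to(D',\bar c')\quad\text{implies}\quad\operatorname{rank}(D',\bar c')\le\operatorname{rank}(D,\bar c).\tag{$*$}$$

Suppose the lemma fails. Then there are pointed instances $(G_j,\bar e_j)$, $j=1,2,\dots$, each with at most $k$ individuals, whose ranks $r_1<r_2<\cdots$ are finite. By Lemma 3(1) applied to $\varphi_{r_j}$, and by $(*)$, we may assume that each is $m_j$-small for some $m_j$. After renaming individuals and passing to a subsequence, we may also assume that all $G_j$ have the same individuals and all $\bar e_j$ have the same individual entries.

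Encode $(G_j,\bar e_j)$ as a word $w_j$ of length $m_j$. Its $n$th letter records the facts at time $n$, with the time stamp erased, and the positions of $\bar e_j$ that hold the integer $n$. Times at which nothing happens also get a letter. The alphabet is finite and independent of $j$.

By Higman's lemma, $w_i\preceq w_j$ for some $i<j$. So there is a strictly increasing, letter-preserving map $[1,m_i]\to[1,m_j]$. Extended to $\mathbb Z$ and combined with the identity on individuals, it gives $(G_i,\bar e_i)\to(G_j,\bar e_j)$. Then $r_j\le r_i$ by $(*)$, a contradiction. ∎

**Lemma 5 (arbitrary instances).** *For every positive $\varphi$ there is a number $N$ such that $D\Vdash\varphi(\bar c)$ implies $D\models\varphi_N(\bar c)$ for all $(D,\bar c)$.*

*Proof.* Let $N_1$ be the maximum of $N(\alpha,2)$ over the finitely many atoms $\alpha=A(x,t)$ and $\alpha=P(x,y,t)$ of our vocabulary, including those with $E_R$ or $\bot$. Let $k$ be the number of individual variables of $\varphi$, free or bound, and put $N_2=N(\varphi,k)$. We show that $N=N_1+N_2$ works. Assume $D\Vdash\varphi(\bar c)$.

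*Saturate pairs.* Obtain $D^+$ from $D$ as follows. For all individuals $a,b$ of $D$, possibly equal, add every fact $\alpha$ with individuals in $\{a,b\}$ such that $D|\{a,b\}\Vdash\alpha$. For such a fact, $\alpha_{N_1}$ holds in $D|\{a,b\}$ and hence in $D$. Therefore

$$D^+\subseteq\Gamma^{N_1}D.$$

*Chase each individual separately.* For each individual $a$ of $D$, let $M_a=\Gamma^\infty(D^+|\{a\})$, using pairwise disjoint sets of fresh individuals outside $D$. Put

$$M=D^+\cup\bigcup_aM_a.$$

The *blocks* $M_a$ partition the individuals of $M$, and the restriction of $M$ to the individuals of $M_a$ is exactly $M_a$.

We claim that $M$ satisfies $\Sigma$. Consider an instantiated rule whose body holds in $M$.

- If the body's individuals lie in one block, the body holds in that block. So does the head, by Lemma 1.
- Otherwise the rule is of type (2) or (3), and a role fact joins its two individuals across blocks. They must then be distinct individuals $a,b$ of $D$. Every role fact of $M$ between them is entailed by $D|\{a,b\}$. Hence $D|\{a,b\}$ entails the body and therefore the head, so the head belongs to $D^+$.

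This proves the claim. As $M\supseteq D$, we get $M\models\varphi(\bar c)$.

*Keep only the blocks that a match meets.* Fix a match, and let $X$ be the set of those $a$ whose block contains the value of some individual variable. Then $|X|\le k$, the individuals in $\bar c$ belong to $X$, and $\varphi(\bar c)$ holds in

$$M_X=(D^+|X)\cup\bigcup_{a\in X}M_a.$$

Let $M'\supseteq D^+|X$ satisfy $\Sigma$. For each $a\in X$, Lemma 1 gives a morphism $M_a\to M'$ fixing $a$ and all integers. Their union is a morphism $M_X\to M'$ fixing $\bar c$, so $M'\models\varphi(\bar c)$. Thus $D^+|X\Vdash\varphi(\bar c)$.

By Lemma 4, $\varphi_{N_2}(\bar c)$ holds in $D^+|X$, and hence in the larger instance $\Gamma^{N_1}D$. By Lemma 2, $\Gamma^{N_1+N_2}D\models\varphi(\bar c)$, that is, $D\models\varphi_N(\bar c)$. ∎

## 4. Proof of the theorem

Replace the constants of $q$ by fresh free variables, to be substituted back at the end. Then $q(\bar z)$ is a positive formula. Let $\bar c$ consist of $\bar a$, $\bar n$ and these constants. By hypothesis, all integers in $\bar c$ belong to $\mathrm{tem}(\mathcal A)$.

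Let $D_{\mathcal A}$ be the instance whose individuals are those of $[\mathcal A]$ and whose facts are the assertions of $\mathcal A$ that use concept or role names from $\mathcal T$ or $q$.

**Step 1: from the TBox to the rules.** For consistent $(\mathcal T,\mathcal A)$, we have

$$(\mathcal T,\mathcal A)\models q(\bar c)\iff D_{\mathcal A}\Vdash q(\bar c).$$

Every model of $(\mathcal T,\mathcal A)$ becomes a model of $\Sigma$ containing $D_{\mathcal A}$ once $E_R$ is interpreted as $\exists R$. This proves "$\Leftarrow$".

For "$\Rightarrow$", consistency provides such a model, and $\Gamma^\infty D_{\mathcal A}$ maps into it. So $\Gamma^\infty D_{\mathcal A}$ has no $\bot$-facts. By rules (3) and (4), $E_R$ and $\exists R$ agree in it, so it satisfies $\mathcal T$. Add the omitted assertions of $\mathcal A$, and isolated elements for unused individual names. These additions affect neither $\mathcal T$ nor $q$, and they yield a model of $(\mathcal T,\mathcal A)$. Hence $\Gamma^\infty D_{\mathcal A}\models q(\bar c)$, and Lemma 1 applies.

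**Step 2: finding the number of rounds.** Compute $q_0,q_1,\dots$ by Lemma 2, and stop at the first $i$ for which $q_{i+1}$ implies $q_i$ on all instances. The test is effective by Lemma 3(2). It eventually succeeds by Lemma 5, since $D\models q_{N+1}(\bar c)$ implies $D\Vdash q(\bar c)$.

Apply this implication to $\Gamma^jD$. It shows that $\Gamma^{i+j+1}D\models q(\bar c)$ implies $\Gamma^{i+j}D\models q(\bar c)$, for every $j\ge0$. By Lemmas 1 and 2, every pointed instance therefore satisfies

$$D\Vdash q(\bar c)\iff D\models q_i(\bar c).$$

**Step 3: writing down the UCQ.** Let $m$ be the number of variables of $q_i$. List all $m$-small $(G,\bar e)$ such that $G\models q_i(\bar e)$ and $G$ has no $E_R$-facts or $\bot$-facts. Since $D_{\mathcal A}$ has no such facts, Lemma 3(1) shows that $D_{\mathcal A}\models q_i(\bar c)$ iff $(G,\bar e)\to(D_{\mathcal A},\bar c)$ for some listed $(G,\bar e)$.

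For a listed $(G,\bar e)$, let $J$ be the least interval, possibly empty, that contains all integers in the facts of $G$ and in $\bar e$. Define a CQ $\delta_{G,\bar e}(\bar z)$ with an existentially quantified variable $v_d$ for every individual $d$ of $G$ and every $d\in J$. Its atoms are:

- the facts of $G$, with each argument $d$ replaced by $v_d$;
- $v_n<v_{n+1}$ whenever $n,n+1\in J$;
- $z_p=v_{e_p}$ for every position $p$ of $\bar e$.

We claim that

$$[\mathcal A]\models\delta_{G,\bar e}(\bar c)\iff(G,\bar e)\to(D_{\mathcal A},\bar c).$$

A match in $[\mathcal A]$ is strictly increasing on $J$, so it extends to a morphism. Conversely, each endpoint of $J$ occurs in a fact of $G$ or in $\bar e$, so a morphism sends it into $\mathrm{tem}(\mathcal A)$. The morphism therefore sends all of $J$ into the time interval of $[\mathcal A]$, and so gives a match there.

Let $q'$ be the disjunction of the CQs $\delta_{G,\bar e}$ over the list, with the constants of $q$ substituted back. It has been computed from $\mathcal T$ and $q$ alone, and by Steps 1–3 it is the required rewriting. ∎

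## 5. Remarks

**Consistency.** Steps 2 and 3 apply to every positive formula and do not use consistency. By the argument of Step 1, $(\mathcal T,\mathcal A)$ is inconsistent iff $\Gamma^\infty D_{\mathcal A}$ contains a $\bot$-fact. A positive sentence expresses this, so the same algorithm produces a UCQ that detects inconsistency, as in [1].

**Where the syntax matters.** Section 6 of [1] gives three extensions of TQL that destroy rewritability. Each breaks a different step of the proof.

- Diamonds on the right of inclusions force a choice of time point, so there is no universal model as in Lemma 1.
- Next-time operators are not preserved by strictly increasing maps, so $(*)$ in Lemma 4 fails.
- Rule bodies that mix concepts and roles carry information between blocks, so the instance $M$ in Lemma 5 need not satisfy the rules.
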